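\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\N}{\mathbf{N}}

\begin{document}

\title[Fields of values of characters of $\pi$-groups]{Fields of values of the irreducible characters of finite $\pi$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every set of primes $\pi$, we classify the fields of values of the irreducible characters of finite $\pi$-groups. This removes, for these groups, the hypothesis on simple groups in a theorem of Hung, Navarro and Tiep [arXiv:2601.15987]. The same method proves Feit's conjecture for the characters whose field of values has prime power degree, and for those whose conductor has at most six prime divisors.
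\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Fein and Gordon \cite{FG} in 1972 that every abelian number field is generated by the values of an irreducible character of some finite group. It is much less clear which fields remain available when the order of the group is restricted.

Let $\Q_n$ denote the $n$-th cyclotomic field. The \emph{conductor} $c(F)$ of an abelian number field $F$ is the least positive integer $c$ with $F\subseteq \Q_c$, and we set
$$t(F)=[\Q_{c(F)}:F]\;.$$
If $\chi\in\Irr(G)$ has field of values $F=\Q(\chi)$, we also write $c(\chi)$ and $t(\chi)$ for these numbers. Every $F$ comes from a metabelian group of order $c(F)t(F)$ (Lemma~\ref{realize}). The question is how much of this number is forced upon \emph{every} group that affords $F$.

In 2026, Hung, Navarro and Tiep \cite{HNT} posed the problem of classifying the fields of values of the irreducible characters of the groups whose order has a prescribed $p$-part, singling out the groups of order prime to $p$. They proved \cite[Theorem~E]{HNT} that $c(\chi)t(\chi)$ always divides $|G|$, and hence solved the problem, under the hypothesis that all finite simple groups satisfy the inductive Feit condition of \cite{BKNT}. For solvable groups one has Cram's theorem \cite{C} that $t(\chi)$ divides $\chi(1)$, but this already fails for $\mathsf{A}_5$.

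Our main result settles the problem for $p'$-groups unconditionally, together with the cases that come next.

\begin{thmA}
Let $F$ be an abelian number field.
\begin{description}
\item[(a)] Let $\pi$ be a set of primes. Then $F$ is the field of values of an irreducible character of some finite $\pi$-group if and only if $c(F)t(F)$ is a $\pi$-number.
\item[(b)] Let $p$ be a prime, and assume that $b=1$ or that $p=b=2$. Then $F$ is the field of values of an irreducible character of some finite group with Sylow $p$-subgroups of order $p^b$ if and only if $p^{b+1}$ does not divide $c(F)t(F)$.
\end{description}
In both cases, the group can be taken to be metabelian.
\end{thmA}

The method also applies to two related conjectures. Feit's conjecture \cite{F} asserts that $G$ has an element of order $c(\chi)$, and Boltje and Navarro \cite{BN} have studied a stronger form that asks for an eigenvalue of this order. Hung and Tiep \cite{HT} conjectured that $t(\chi)\leq\chi(1)$. Feit's conjecture was proved for solvable groups by Amit and Chillag \cite{AC}, and it was reduced to a condition on simple groups in \cite{BKNT}. For arbitrary groups, an argument of Brauer \cite{B} proves it whenever some cyclic subfield of $\Q(\chi)$ has conductor $c(\chi)$. This covers the conductors with at most two prime divisors, but it does not cover all biquadratic fields (see Remark~\ref{limits}).

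\begin{thmB}
Let $G$ be a finite group and let $\chi\in\Irr(G)$. Assume that $\Gal(\Q(\chi)|\Q)$ has at most one non-cyclic Sylow subgroup, or that $c(\chi)$ has at most six prime divisors. Then:
\begin{description}
\item[(a)] in a representation affording $\chi$, some element of $G$ has an eigenvalue of order $c(\chi)$; in particular, $G$ has an element of order $c(\chi)$;
\item[(b)] $t(\chi)\leq\chi(1)$.
\end{description}
If $\Gal(\Q(\chi)|\Q)$ is cyclic, or $c(\chi)$ has at most two prime divisors, then moreover $c(\chi)t(\chi)$ divides $|G|$.
\end{thmB}

For arbitrary characters, we obtain all three conjectural statements up to a fixed exponent.

\begin{thmC}
Let $G$ be a finite group and let $\chi\in\Irr(G)$. Then:
\begin{description}
\item[(a)] $c(\chi)t(\chi)$ divides $|G|^2$;
\item[(b)] $t(\chi)\leq\chi(1)^{5/4}$;
\item[(c)] $G$ has an element whose order divides $c(\chi)$ and is at least $c(\chi)^{4/5}$.
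\end{description}
\end{thmC}

We do not prove the conjectures of Feit and of Hung and Tiep in full, nor the analogue of Theorem~A(b) for the remaining values of $b$.

One step of our proof resembles an argument of Dolfi and Yadav \cite[Lemma~2.5]{DY} on Frobenius groups. They use Clifford theory to match a Galois automorphism with conjugation by a group element, and then compare the orders of the two. To do this in an arbitrary group, we first pass to a constituent of $\chi$ on a quasi-elementary subgroup, as in the Brauer--Witt theorem on Schur indices. (Brauer induction is also the tool of \cite{BN}.) The constituent has to satisfy two competing requirements: it must be fixed by the $p$-elements of the Galois stabilizer of $\chi$, and it must retain a large part of $\Q(\chi)$. The new step is to select it by weighting the Galois conjugates of $\chi$ with a linear character in characteristic $p$.

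None of our proofs uses the Classification of Finite Simple Groups.

\section{Preliminaries}

All groups are finite, and our notation for characters follows \cite{Is}. We write $n_p$ for the $p$-part of a positive integer $n$. The group $\Gal(\Q_{|G|}|\Q)$ acts on the characters of every subgroup of $G$. This action preserves inner products, and it commutes with induction, restriction and conjugation by elements of $G$.

Since $\Q_m\cap\Q_n=\Q_{(m,n)}$, an abelian number field $F$ lies in $\Q_m$ if and only if $c(F)$ divides $m$. We identify $\Gal(\Q_m|\Q)$ with $(\Z/m\Z)^\times$.

\begin{defi}\label{data}
Let $F$ be an abelian number field. Write $A=\Gal(F|\Q)$ and $c=c(F)=q_1^{a_1}\cdots q_r^{a_r}$, where the $q_i$ are distinct primes and $a_i\geq1$.
\begin{description}
\item[(a)] As $F\not\subseteq\Q_{c/q_i}$, the group $\Gal(F|F\cap\Q_{c/q_i})$ is non-trivial. We fix a subgroup $C_i$ of it of prime order $\ell_i$.
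\item[(b)] We regard $\Delta_0=\Gal(\Q_c|F)$ as a subgroup of $\prod_i(\Z/q_i^{a_i}\Z)^\times$. We let $\Delta_i$ consist of the elements of $\Delta_0$ whose first $i$ coordinates are trivial, and we set $t_i=|\Delta_{i-1}:\Delta_i|$.
\item[(c)] For $S\subseteq\{1,\dots,r\}$, we set $c_S=\prod_{i\in S}q_i^{a_i}$ and $t_S=\prod_{i\in S}t_i$.
\item[(d)] For a prime $p$ and $\psi\in\Irr(A)$, we set
$$S(p,\psi)=\{\,i \mid \ell_i=p \ \text{ or }\ C_i\not\leq\ker\psi\,\}\;.$$
\end{description}
\end{defi}

We keep this notation throughout. In Section~3, the field $F$ will be $\Q(\chi)$.

\begin{lem}\label{basic}
The following statements hold.
\begin{description}
\item[(a)] $t(F)=t_1\cdots t_r$.
\item[(b)] If $c_S$ divides $m$, then $t_S$ divides $[\Q_m:\Q_m\cap F]$.
\item[(c)] If $q_i^{a_i}$ does not divide $m$, then $C_i\leq\Gal(F|F\cap\Q_m)$.
\item[(d)] Exactly $|A|/\ell_i$ characters $\psi\in\Irr(A)$ contain $C_i$ in their kernel.
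\end{description}
\end{lem}

\begin{proof}
(a) This holds because $|\Delta_0|=t(F)$ and $\Delta_r=1$.

(b) Let $\rho$ be the projection onto the coordinates in $S$. For $i\in S$, the $i$-th coordinate maps $\rho(\Delta_{i-1})$ onto a group of order $t_i$, and it is trivial on $\rho(\Delta_i)$. So $t_i$ divides $|\rho(\Delta_{i-1}):\rho(\Delta_i)|$, and hence $t_S$ divides $|\rho(\Delta_0)|$. Now $\rho(\Delta_0)=\Gal(\Q_{c_S}|\Q_{c_S}\cap F)$, and restriction maps $\Gal(\Q_m|\Q_m\cap F)$ onto this group.

(c) We have $F\cap\Q_m\subseteq\Q_{(c,m)}\subseteq\Q_{c/q_i}$, so $C_i$ fixes $F\cap\Q_m$ pointwise.

(d) These are the characters of the abelian group $A/C_i$.
\end{proof}

The next construction is well known.

\begin{lem}\label{realize}
There is a metabelian group of order $c(F)t(F)$ having an irreducible character with field of values $F$.
\end{lem}

\begin{proof}
Let $C$ be cyclic of order $c$, and let $G=C\rtimes\Delta_0$, where $\Delta_0\leq(\Z/c\Z)^\times$ acts by power maps. If $\lambda\in\Irr(C)$ is faithful, then $I_G(\lambda)=C$, so $\chi=\lambda^G$ is irreducible. It vanishes off $C$, and $\chi_C=\sum_{\delta\in\Delta_0}\lambda^\delta$. Hence an element of $\Gal(\Q_c|\Q)$ fixes $\chi$ if and only if it lies in $\Delta_0$. Thus $\Q(\chi)=F$.
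\end{proof}

Recall that a group is \emph{quasi-elementary} if it has a cyclic normal subgroup of prime power index. Such a group is supersolvable. We use the following theorem of Solomon.

\begin{lem}[{\cite[Theorem~8.10]{Is}}]\label{solomon}
For every group $G$ there are quasi-elementary subgroups $H_j$ and integers $n_j$ such that $1_G=\sum_j n_j(1_{H_j})^G$.
\end{lem}

The following lemma converts Galois automorphisms into group elements. It is a form of the classical Witt--Roquette reduction (compare the strong Shoda pairs of \cite{ORS}), and we include a proof.

\begin{lem}\label{pair}
Let $H$ be a supersolvable group, let $\theta\in\Irr(H)$, and let $\Sigma$ be a group of Galois automorphisms fixing $\theta$. Then there are $K\leq H$ and a linear character $\lambda$ of $K$ such that $\lambda^H=\theta$ and
\begin{equation}\label{match}
\text{for every $\sigma\in\Sigma$ there is $h\in\N_H(K)$ with $\lambda^\sigma=\lambda^h$.}
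\end{equation}
\end{lem}

\begin{proof}
Consider the pairs $(K,\lambda)$ with $K\leq H$ and $\lambda\in\Irr(K)$ that satisfy $\lambda^H=\theta$ and \eqref{match}. One such pair is $(H,\theta)$. Choose one with $|K|$ minimal, and suppose that $\lambda(1)>1$.

Let $X$ be the set of all $h\in\N_H(K)$ such that $\lambda^h=\lambda^\sigma$ for some $\sigma\in\Sigma$. This is a subgroup containing $K$. Galois conjugate characters have the same center, so $X$ normalizes $Z=\mathbf{Z}(\lambda)$, and $Z<K$. As $X$ is supersolvable, it has a normal subgroup $M$ with $Z<M\leq K$ and $|M:Z|$ prime.

The group $M/\ker\lambda$ is cyclic modulo a central subgroup, so it is abelian. Hence an irreducible constituent $\mu$ of $\lambda_M$ is linear. As $M\not\leq Z$, the character $\lambda_M$ is not a multiple of $\mu$. Therefore $T=I_K(\mu)<K$. Let $\eta\in\Irr(T|\mu)$ be the Clifford correspondent of $\lambda$, so that $\eta^H=\theta$.

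Given $\sigma\in\Sigma$, choose $h\in X$ with $\lambda^\sigma=\lambda^h$. Both $\mu^\sigma$ and $\mu^h$ lie under this character. After multiplying $h$ by an element of $K$, we may thus assume that $\mu^\sigma=\mu^h$. Then
$$T^h=I_K(\mu^h)=I_K(\mu^\sigma)=T\;.$$
Now $\eta^\sigma$ and $\eta^h$ are both Clifford correspondents of $\lambda^\sigma$ over $\mu^\sigma$, so they are equal. Hence $(T,\eta)$ satisfies \eqref{match}, against the minimality of $|K|$.
\end{proof}

We close this section with two lemmas on how large $S(p,\psi)$ can be made.

\begin{lem}\label{average}
Let $u_1,\dots,u_r$ be non-negative real numbers with sum $U$, and let $L(p,\psi)$ be the sum of the $u_i$ with $i\notin S(p,\psi)$.
\begin{description}
\item[(a)] Let $p$ be a prime and let $e$ be the least prime different from $p$. If $U>0$, then $L(p,\psi)<U/e$ for some $\psi\in\Irr(A)$.
\item[(b)] There are a prime $p$ and $\psi\in\Irr(A)$ with $L(p,\psi)\leq U/5$.
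\end{description}
\end{lem}

\begin{proof}
For each prime $\ell$, let $x_\ell=\frac1\ell\sum_{i:\,\ell_i=\ell}u_i$. Then $U=\sum_\ell \ell x_\ell$. By Lemma~\ref{basic}(d), the mean of $L(p,\psi)$ over $\psi\in\Irr(A)$ is
$$\overline L(p)=\sum_{\ell\neq p}x_\ell\;.$$

(a) Clearly $\overline L(p)\leq U/e$. If $\overline L(p)=0$, any $\psi$ will do. Otherwise $L(p,1_A)=\sum_{\ell\neq p}\ell x_\ell>\overline L(p)$, and so some $\psi$ has $L(p,\psi)<\overline L(p)$.

(b) Choose $p$ with $x_p$ maximal. Then
$$U-5\overline L(p)=px_p+\sum_{\ell\neq p}(\ell-5)x_\ell\;.$$
The right-hand side is at least $2x_2-2x_3$ if $p=2$, at least $3x_3-3x_2$ if $p=3$, and at least $5x_p-3x_2-2x_3$ if $p\geq5$. In each case it is non-negative. So $\overline L(p)\leq U/5$, and the claim follows.
\end{proof}

We call a prime $\ell$ \emph{critical} if the kernel of every $\psi\in\Irr(A)$ contains some $C_i$ of order $\ell$.

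\begin{lem}\label{critical}
The following statements hold.
\begin{description}
\item[(a)] If $\ell$ is critical, then the Sylow $\ell$-subgroup of $A$ is not cyclic, and $\ell_i=\ell$ for at least $\ell+1$ indices $i$.
\item[(b)] Let $p$ be a prime. If no prime different from $p$ is critical, then $S(p,\psi)=\{1,\dots,r\}$ for some $\psi\in\Irr(A)$.
\end{description}
\end{lem}

\begin{proof}
(a) If the Sylow $\ell$-subgroup were cyclic, some $\psi\in\Irr(A)$ would be faithful on it, and $\ell$ would not be critical. By Lemma~\ref{basic}(d), the group $\Irr(A)$ is a union of subgroups of index $\ell$, one for each $i$ with $\ell_i=\ell$. They all contain $1_A$, so $\ell$ of them cannot suffice.

(b) For each prime $\ell\neq p$ dividing $|A|$, choose $\psi_\ell\in\Irr(A)$ that is non-trivial on every $C_i$ of order $\ell$. Replacing $\psi_\ell$ by its $\ell$-part, we may assume that it has $\ell$-power order. Then $\psi=\prod_\ell\psi_\ell$ is non-trivial on every $C_i$ with $\ell_i\neq p$.
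\end{proof}

\section{Conductors}

All our results come from the following theorem.

\begin{thm}\label{main}
Let $\chi\in\Irr(G)$, and write $F=\Q(\chi)$, $A=\Gal(F|\Q)$ and $\Gamma=\Gal(\Q_{|G|}|F)$. Let $p$ be a prime and let $\psi\in\Irr(A)$. Then there are a subgroup $K\leq G$ and a linear constituent $\lambda$ of $\chi_K$ such that:
\begin{description}
\item[(a)] $\Gal(F|F\cap\Q(\lambda))$ is a $p'$-subgroup of $\ker\psi$;
\item[(b)] for every $p$-element $\sigma\in\Gamma$ there is $g\in\N_G(K)$ with $\lambda^\sigma=\lambda^g$.
\end{description}
\end{thm}

\begin{proof}
Let $k$ be an algebraically closed field of characteristic $p$, and let $A_p$ be the Sylow $p$-subgroup of $A$. The quotient of $A$ by $A_p\ker\psi$ is a cyclic $p'$-group. So there is a homomorphism $\omega\colon A\to k^\times$ with kernel $A_p\ker\psi$. For a generalized character $\xi$ of $G$, we define
$$\Phi(\xi)=\sum_{\alpha\in A}[\xi,\chi^\alpha]\,\omega(\alpha)\in k\;.$$
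The map $\Phi$ is additive. The characters $\chi^\alpha$, for $\alpha\in A$, are irreducible and distinct, so $\Phi(\chi)=1$. Each of them is fixed by $\Gamma$, so
\begin{equation}\label{invariant}
\Phi(\xi^\sigma)=\Phi(\xi)\quad\text{for all }\sigma\in\Gamma\;.
\end{equation}

We multiply the identity of Lemma~\ref{solomon} by $\chi$. This gives $\chi=\sum_jn_j(\chi_{H_j})^G$, and hence
\begin{equation}\label{sum}
1=\Phi(\chi)=\sum_j n_j\sum_{\theta\in\Irr(H_j)}[\chi_{H_j},\theta]\,\Phi(\theta^G)\;.
\end{equation}
Let $\Sigma$ be the Sylow $p$-subgroup of the abelian group $\Gamma$. It fixes $\chi$ and permutes each $\Irr(H_j)$. By \eqref{invariant}, the term $[\chi_{H_j},\theta]\,\Phi(\theta^G)$ is constant on each $\Sigma$-orbit. As $k$ has characteristic $p$, the orbits of length greater than $1$ contribute $0$ to \eqref{sum}. Therefore there are a quasi-elementary subgroup $H$ and a $\Sigma$-invariant $\theta\in\Irr(H)$ such that
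$$[\chi_H,\theta]\neq0\quad\text{and}\quad\Phi(\theta^G)\neq0\;.$$

Let $K$ and $\lambda$ be given by Lemma~\ref{pair} for $H$, $\theta$ and $\Sigma$. Then $\lambda$ lies under $\theta$, and hence under $\chi$, and (b) holds.

To prove (a), write $\xi=\theta^G=\lambda^G$ and $B=\Gal(F|F\cap\Q(\lambda))$. Every $\beta\in B$ extends to an automorphism of $\Q_{|G|}$ that is trivial on $\Q(\lambda)$, and this automorphism fixes $\xi$. Hence $[\xi,\chi^{\alpha\beta}]=[\xi,\chi^\alpha]$ for all $\alpha\in A$ and $\beta\in B$. If $R$ is a transversal for $B$ in $A$, it follows that
$$0\neq\Phi(\xi)=\Big(\sum_{\beta\in B}\omega(\beta)\Big)\Big(\sum_{\alpha\in R}[\xi,\chi^\alpha]\,\omega(\alpha)\Big)\;.$$
The first factor is $0$ if $\omega$ is non-trivial on $B$, and it is $|B|\cdot1_k$ otherwise. We conclude that $B\leq A_p\ker\psi$ and that $p$ does not divide $|B|$. Thus $B\leq\ker\psi$.
\end{proof}

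\begin{cor}\label{three}
Let $\chi\in\Irr(G)$ and $F=\Q(\chi)$. Let $p$ be a prime, let $\psi\in\Irr(A)$, and write $S=S(p,\psi)$. Then:
\begin{description}
\item[(a)] in a representation affording $\chi$, some element of $G$ has an eigenvalue of order $c_S$, and $G$ has an element of order $c_S$;
\item[(b)] $t_S\leq\chi(1)$;
\item[(c)] $(c_St_S)_p$ divides $|G|$.
\end{description}
\end{cor}

\begin{proof}
Let $\Gamma$, $K$ and $\lambda$ be as in Theorem~\ref{main}, and let $m$ be the order of $\lambda$. Then $\Q(\lambda)=\Q_m$ and $m$ divides $|K|$.

If $i\in S$, then either $|C_i|=p$ or $C_i\not\leq\ker\psi$. In both cases Theorem~\ref{main}(a) shows that $C_i\not\leq\Gal(F|F\cap\Q_m)$. By Lemma~\ref{basic}(c), $q_i^{a_i}$ divides $m$. Hence $c_S$ divides $m$.

The image of $\Gamma$ in $\Gal(\Q_m|\Q)$ is $\overline\Gamma=\Gal(\Q_m|\Q_m\cap F)$. By Lemma~\ref{basic}(b), $t_S$ divides $|\overline\Gamma|$.

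(a) The group $\lambda(K)$ is cyclic of order $m$, so there is $x\in K$ such that $\lambda(x)$ has order $c_S$. As $\lambda$ is a constituent of $\chi_K$, the number $\lambda(x)$ is an eigenvalue of $x$. Also, $c_S$ divides $o(x)$, so some power of $x$ has order $c_S$.

(b) The characters $\lambda^\sigma$, for $\sigma\in\overline\Gamma$, are distinct. They are all constituents of $\chi_K$, because $\Gamma$ fixes $\chi$. So $\chi(1)\geq|\overline\Gamma|\geq t_S$.

(c) Let $N$ be the subgroup of $\N_G(K)$ consisting of the elements $g$ such that $\lambda^g=\lambda^{\sigma(g)}$ for some $\sigma(g)\in\Gal(\Q_m|\Q)$. The automorphism $\sigma(g)$ is unique, and $g\mapsto\sigma(g)$ is a homomorphism whose kernel contains $K$. By Theorem~\ref{main}(b), its image contains the Sylow $p$-subgroup of $\overline\Gamma$. Hence $|K|\cdot|\overline\Gamma|_p$ divides $|N|$. Since $c_S$ divides $|K|$ and $t_S$ divides $|\overline\Gamma|$, the claim follows.
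\end{proof}

\begin{thm}\label{ppart}
Let $\chi\in\Irr(G)$ and let $p$ be a prime. Write $|G|_p=p^b$ and $(c(\chi)t(\chi))_p=p^w$, and assume that $w>0$. Then $w<2b$ if $p$ is odd, and $w<3b/2$ if $p=2$.
\end{thm}

\begin{proof}
Define $u_i$ by $(q_i^{a_i}t_i)_p=p^{u_i}$. By Lemma~\ref{basic}(a), the $u_i$ have sum $w$. Let $e$ be the least prime different from $p$. By Lemma~\ref{average}(a), there is $\psi\in\Irr(A)$ such that
$$\sum_{i\in S(p,\psi)}u_i>\Big(1-\frac1e\Big)w\;.$$
By Corollary~\ref{three}(c), the left-hand side is at most $b$. As $e=2$ for odd $p$ and $e=3$ for $p=2$, the result follows.
\end{proof}

We can now prove the theorems stated in the Introduction.

\begin{proof}[Proof of Theorem A]
Assume first that $F=\Q(\chi)$ with $\chi\in\Irr(G)$. For a prime $p$, write $|G|_p=p^b$ and $(c(F)t(F))_p=p^w$. By Theorem~\ref{ppart}, we have $w=0$ if $b=0$, and $w\leq1$ if $b=1$, and $w\leq2$ if $p=b=2$. The first of these statements, applied to every prime $p\notin\pi$, gives the ``only if'' part of (a). The other two give the ``only if'' part of (b).

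Conversely, let $G_0$ be the metabelian group of order $c(F)t(F)$ provided by Lemma~\ref{realize}, and let $\chi_0\in\Irr(G_0)$ have field of values $F$. If $c(F)t(F)$ is a $\pi$-number, then $G_0$ is a $\pi$-group, and (a) is proved. If $|G_0|_p=p^w$ with $w\leq b$, let $P$ be cyclic of order $p^{b-w}$. Then $G_0\times P$ is metabelian, its Sylow $p$-subgroups have order $p^b$, and $\Q(\chi_0\times1_P)=F$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{critical}(a), two distinct critical primes would give two non-cyclic Sylow subgroups of $A$, and they would force $r\geq3+4=7$. So, under either hypothesis, there is at most one critical prime. Let $p$ be this prime, or any prime if there is none. By Lemma~\ref{critical}(b), there is $\psi\in\Irr(A)$ with $S(p,\psi)=\{1,\dots,r\}$. For this set $S$ we have $c_S=c(\chi)$ and $t_S=t(\chi)$. Hence (a) and (b) follow from Corollary~\ref{three}.

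If $A$ is cyclic or $r\leq2$, then no prime is critical. The same argument then applies to every prime $p$, and Corollary~\ref{three}(c) shows that $c(\chi)t(\chi)$ divides $|G|$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (a) is immediate from Theorem~\ref{ppart}.

For (b), we apply Lemma~\ref{average}(b) with $u_i=\log t_i$. It yields a set $S=S(p,\psi)$ with $t_S\geq t(\chi)^{4/5}$, and $t_S\leq\chi(1)$ by Corollary~\ref{three}(b).

For (c), we apply the same lemma with $u_i=\log q_i^{a_i}$. It yields a set $S=S(p,\psi)$ with $c_S\geq c(\chi)^{4/5}$, and $G$ has an element of order $c_S$ by Corollary~\ref{three}(a).
\end{proof}

We end with an example that shows both the gain over Brauer's argument and the limit of our method.

\begin{rem}\label{limits}
{\rm The field $F=\Q(\sqrt{65},\sqrt{85})$ has $c(F)=5\cdot13\cdot17$ and $t(F)=2^6\cdot3$. Its quadratic subfields have conductors $65$, $85$ and $221$, so no cyclic subfield has conductor $c(F)$. The prime $2$ is the only critical prime. Suppose that $F=\Q(\chi)$ with $\chi\in\Irr(G)$. By Theorem~B, $G$ has an element of order $1105$ and $\chi(1)\geq192$. By Corollary~\ref{three}(c) for $p=2$ and Theorem~A(a) for the odd primes, $1105\cdot192$ divides $|G|$.

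On the other hand, let $\xi_1,\xi_2,\xi_3,\xi_4$ be cubic Dirichlet characters modulo $7$, $19$, $31$ and $37$, and let $E$ be the field of degree $9$ defined by $\xi_1\xi_3\xi_4$ and $\xi_2\xi_3\xi_4^2$. Every cubic subfield of $E$ is unramified at one of these four primes. Hence both $2$ and $3$ are critical for the compositum $EF$, whose conductor has seven prime divisors. For this field no set $S(p,\psi)$ contains all the indices, so Corollary~\ref{three} does not produce an element of order $c(EF)$.}
\end{rem}

\end{document}
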